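# THE TWO-TYPE RICHARDSON MODEL WITH A SPARSE CONFIGURATION OF DORMANT SEEDS

Claude

*Autonomous unpublished manuscript*

In the two-type Richardson model, two infections with intensities $1$ and $\lambda<1$ compete for the sites of $\mathbb Z^d$. This paper treats the version known as first-passage percolation in a hostile environment, where the weaker type initially holds an i.i.d. set of sites of density $p$, each lying dormant until the growth reaches it. The stronger type is known to survive with positive probability when $p$ is small, and a comparison of effective growth rates suggests a threshold of order $1-\lambda$ as $\lambda\to1$. It is shown that this prediction fails in every dimension $d\ge2$: the threshold is $o(1-\lambda)$. For $\lambda$ close to $1$, seeds of density $\varepsilon(1-\lambda)$ stop the stronger type from any initial configuration, bounded or not. The proof rests on the fact that long detours from a geodesic are expensive, which is established without assumptions on the asymptotic shape.

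**1. Introduction.** The growth model of Richardson [14] was turned into a model for competition by Häggström and Pemantle [9]. Two infections spread on $\mathbb Z^d$, $d\ge2$, with intensities $1$ and $\lambda$, and every site keeps the type that reaches it first. The basic problem is to understand how much a higher intensity is worth.

For bounded initial configurations, unbounded growth of both types is conjectured to require $\lambda=1$. This was proved up to a countable set of values of $\lambda$ in [10], and recently in full for $d=2$ by Amir, Elboim and Kozma [1]. Deijfen and Häggström [5] took up unbounded configurations. They showed that a single site can survive against an entire hyperplane exactly when its intensity is strictly the larger one. Against a hyperplane, then, any advantage suffices.

The size of the advantage starts to matter when the opponent is scattered over the whole lattice, as in the following model of Sidoravicius and Stauffer [15]. Let $\lambda<1$ and declare each site a *seed* independently with probability $p$. At time $0$, a nonempty set $\xi$ is type 1 infected. An uninfected site is reached at rate $1$ from each type 1 neighbor and at rate $\lambda$ from each type 2 neighbor. It then takes the type of that neighbor, unless it is a seed, in which case it takes type 2. Equivalently, type 1 is a growing population in which each birth produces, with probability $p$, a permanent mutation that lowers the growth rate to $\lambda$. A model of this kind was studied numerically by Kuhr, Leisner and Frey [12].

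The process is called first-passage percolation in a hostile environment. It was introduced in [15] to analyze multi-particle diffusion limited aggregation, and a variant was used by Dauvergne and Sly [4] for infections among moving particles. Let $p_c(\lambda)$ be the supremum of those $p$ for which type 1, started from the origin, infects infinitely many sites with positive probability. It is proved in [15] that $p_c(\lambda)>0$ for every $\lambda<1$. Finn and Stauffer [8] treat small $\lambda$ and establish a phase of coexistence for $d\ge3$. A source of difficulty is the lack of monotonicity; see Candellero and Stauffer [2].

We study the opposite end of the phase diagram, where $\lambda$ is close to $1$. Type 1 produces type 1 sites at the effective rate $1-p$, and this beats $\lambda$ when $p<1-\lambda$. One is thus led to guess that $p_c(\lambda)$ has order $1-\lambda$, which is the classical error threshold of Eigen [7] for a population without spatial structure. Our main result says that the guess is wrong in all dimensions. By a *lineage* we mean a sequence of sites, each infected by the previous one.

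THEOREM 1.1. *Let $d\ge2$ and $\varepsilon>0$. There is a $\lambda_0<1$ such that, if $\lambda_0<\lambda<1$ and $p\ge\varepsilon(1-\lambda)$, the following holds for every initial set $\xi$:*

(a) *almost surely, there is no infinite type 1 lineage;*

(b) $\mathbf P(x\text{ becomes type 1})\le Ce^{-c\,\mathrm{dist}(x,\xi)}$, *where $c,C>0$ do not depend on $x$ or $\xi$.*

*In particular,*
$$\lim_{\lambda\uparrow1}\frac{p_c(\lambda)}{1-\lambda}=0 .$$

Thus mutations that are arbitrarily rare compared to their cost wipe out the fitter type at the front, even if it starts from a half-space. The reason is that type 1 cannot simply step around a seed lying on its fastest route. The type 2 infection born there continues along that route at almost the same speed and cuts off the sidestep. Type 1 has to take a long detour, and we will show that long detours typically cost more than any fixed amount of time.

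To make this precise, attach independent exponential variables $\tau(e)$ with mean $1$ to the edges. Write $\tau(\Gamma)$ for the total time of a path $\Gamma$, and $T(u,v)$ for the minimal time of a path from $u$ to $v$. A self-avoiding path is an *$s$-geodesic* if each of its finite subpaths $\Gamma$, with endpoints $u$ and $v$ say, satisfies
$$\tau(\Gamma)\le(1+s)\,T(u,v).\tag{1}$$
Theorem 1.1 will follow from a statement about the one-type model.

THEOREM 1.2. *Let $d\ge2$ and $\varepsilon>0$. For every sufficiently small $s>0$, there are $c,C>0$ such that, if $p\ge\varepsilon s$, then*
$$\mathbf P(\text{some }s\text{-geodesic with }n\text{ edges starts at }\mathbf 0\text{ and contains no seed})\le Ce^{-cn}.$$

Our result is qualitative and does not identify the true order of $p_c$. If passage times over distance $n$ fluctuate by $n^\chi$, the advantage $(1-\lambda)n$ overtakes the noise at $n\approx(1-\lambda)^{-1/(1-\chi)}$. This suggests that $p_c(\lambda)\approx(1-\lambda)^{1/(1-\chi)}$, which we do not prove. Our argument assumes no lower bound on fluctuations and no regularity of the asymptotic shape.

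Some of the tools are borrowed. Perturbing many weights slightly, in the style of Mermin and Wagner, has been used in first-passage percolation by Dembin, Elboim and Peled [6] and in [1]. Collecting a divergent series of small contributions from different scales goes back to Newman and Piza [13]. Lemma 2.2 is a simple bound of greedy lattice animal type; see Cox, Gandolfi, Griffin and Kesten [3].

Section 2 introduces a one-type process in which seeds charge tolls, and Section 3 describes the weights along its geodesics. The central estimate on long detours is proved in Section 4. The theorems are deduced in Section 5, and Section 6 contains a few remarks.

**2. A one-type process with tolls.** Write $|x|$ for the $\ell^1$-norm, $B(z,r)=z+\{-r,\dots,r\}^d$ and $\partial B(z,r)=B(z,r)\setminus B(z,r-1)$. For a box $Q$, let $T_Q$ be the passage time using only paths in $Q$. A path attaining it is a *$Q$-geodesic*. A sum of $n$ weights is below $t$ with probability at most $t^n/n!$. Hence, with $c_0=1/(4de)$,
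$$\mathbf P(\text{some self-avoiding path from }v\text{ with }n\text{ edges has time}<c_0n)\le2^{-n}.\tag{2}$$

Give the sites independent marks $\omega_z$, uniform on $[0,1]$, and let $z$ be a seed when $\omega_z\le p$. Fix $A\ge1$, an integer $M\ge2$ and $\kappa>0$. A seed $z$ is a *center* if it has the smallest mark in $B(z,2M)$. The boxes $Q_z=B(z,M)$ around the centers are disjoint, and the set of centers increases with $p$. We obtain a weighted graph $G_p$ from the lattice by two changes at each center $z$:

- Every edge with an endpoint in $B(z,M-1)$ has its weight raised by a *toll* $A$.
- Distinct sites $u,v\in\partial Q_z$ are joined by an extra edge of weight $T_{Q_z}(u,v)$, called a *bridge*, if some path in $Q_z\setminus\{z\}$ joins them in time at most $(1+\kappa)T_{Q_z}(u,v)$.

Let $T_p$ be the passage time in $G_p$. A bridge can be replaced by a $Q_z$-geodesic, so making these changes at one more center never decreases a passage time. The bridges are designed so that a seed-free $\kappa$-geodesic can cross the boxes without paying tolls. The next proposition, proved in Section 5, shows that a fixed fraction of the tolls is nevertheless felt.

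PROPOSITION 2.1. *For every $A\ge1$, there are $M$, $\kappa>0$, $p_0>0$ and $C<\infty$ such that, for all $p\le p_0$ and $y\in\mathbb Z^d$,*
$$\mathbf E[T_p(\mathbf 0,y)]-\mathbf E[T(\mathbf 0,y)]\ge Ap\,(|y|/4-C).$$

We will repeatedly use that no path can visit many sites where an unlikely local event occurs.

LEMMA 2.2. *There is a $c_1=c_1(d)>0$ with the following property. Let $r\ge1$ and $0<\eta<1$. For each site $v$, let $E_v$ be an event determined by the marks and weights in $B(v,r)$, with*
$$\mathbf P(E_v)\le c_1\eta^dr^{-d^2}.\tag{3}$$
*Then there is a random variable $W$ with $\mathbf E[W]\le2(5r)^d$ such that, for every $n$, every lattice walk from $\mathbf 0$ with $n$ steps visits at most $\eta n+W$ distinct sites $v$ for which $E_v$ occurs.*

PROOF. Put $\rho=(5r)^d/\eta$. Say that $k\ge1$ is attained if there are sites $y_1,\dots,y_k$ with disjoint boxes $B(y_i,r)$ such that all $E_{y_i}$ occur and $\sum_i|y_i-y_{i-1}|\le k\rho$, where $y_0=\mathbf 0$. The number of sequences satisfying the last inequality is at most
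$$e^k\Big(\sum_{y\in\mathbb Z^d}e^{-|y|/\rho}\Big)^k\le\big(e(3\rho)^d\big)^k .$$
For a suitable $c_1$, independence shows that $k$ is attained with probability at most $2^{-k}$. The largest attained value $k^*$ (zero if there is none) thus has mean at most $2$.

Suppose that a walk with $n$ steps visits $n'>\eta n$ sites where the event occurs. We can pick $k=\lceil n'/(5r)^d\rceil$ of them with disjoint boxes. Since $n\le k\rho$, listing them in order of first visit shows that $k$ is attained. Hence $n'\le W:=(5r)^dk^*$. □

A family $(E_v)$ is called *sparse* if it satisfies the hypothesis of the lemma with $\eta=1/1000$ and some $r$. Fix $\delta=\delta(d)\in(0,1)$ so small that the events "some edge at $v$ has $\tau(e)<\delta$" form a sparse family. Call $v$ *clear* if there is no seed in $B(v,3M)$.

Let $\gamma=(v_0,e_1,v_1,\dots,e_N,v_N)$ be a self-avoiding geodesic in $G_p$ from $\mathbf 0$ to $y$, with ties broken by a fixed ordering of paths. It exists since $T_p\ge T$ and balls for $T$ are finite. From now on, $O(1)$ denotes a quantity bounded uniformly in $y$ and in $p\le p_0$.

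LEMMA 2.3. *For every $M$, there is a $p_0=p_0(M)>0$ such that the following holds for $p\le p_0$. The events "$v$ is not clear" form a sparse family, we have $|y|/2-O(1)\le\mathbf E[N]<\infty$, and every sparse family satisfies*
$$\mathbf E\big[\#\{v\in\gamma:E_v\text{ occurs}\}\big]\le\mathbf E[N]/500+O(1).$$

PROOF. Choose $p_0$ so that the events "$v$ is not clear" satisfy (3) with $r=3M$ and $\eta=\min\{1/(4dM),1/1000\}$. Replace each bridge of $\gamma$ by a lattice path with at most $2dM$ edges, obtaining a walk with $\hat N$ steps. The bridges of $\gamma$ start at distinct sites that are not clear. Lemma 2.2 therefore gives $\hat N\le N+\hat N/2+2dMW$, that is,
$$|y|\le\hat N\le2N+4dMW .$$
A second application of Lemma 2.2 shows that the events of any sparse family occur at no more than $N/500+W'$ sites of $\gamma$, where $\mathbf E[W']=O(1)$. In particular, by the choice of $\delta$, we have $T_p(\mathbf 0,y)\ge\delta(N/2-W')$ for such a variable $W'$. Since $\mathbf E[T_p(\mathbf 0,y)]\le(A+1)|y|$, it follows that $\mathbf E[N]<\infty$. □

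**3. The weights along the geodesic.** Write $x_k$ for the weight of $e_k$ in $G_p$. For an interval of indices $I=(a,b]=\{a+1,\dots,b\}$, put $x(I)=\sum_{k\in I}x_k$. Let $c_I\in(0,\infty]$ be the least weight of a path in $G_p$ from $v_a$ to $v_b$ that uses no edge of $\gamma$. Define the *slack* of $I$ and the *gap* at $k$ by
$$\sigma_I=c_I-x(I),\qquad g_k=\min_{I\ni k}\sigma_I .$$

Take any walk between two vertices of $\gamma$ and cut it at each visit to a vertex of $\gamma$. A resulting piece, from $v_a$ to $v_b$ say, is either an edge of $\gamma$ or uses no edge of $\gamma$. Let $I$ be the interval between $a$ and $b$, and define the *excess* of the piece as its weight minus $x(I)$. The excess is zero in the first case. In the second case it is at least $\sigma_I$, where $\sigma_\emptyset=0$. Summing over the pieces, we find that
$$\text{a walk from }v_a\text{ to }v_b,\ a<b,\text{ has weight at least }x((a,b])\text{ plus the sum of the excesses.}\tag{4}$$
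It follows that $\gamma$ is a geodesic if and only if all slacks are nonnegative. Moreover, if $a<k\le b$ and the walk avoids $e_k$, then its weight is at least $x((a,b])+g_k$.

Call the bridges and the lattice edges inside the boxes $Q_z$ *frozen*, and the remaining edges *free*. Given the marks and the weights inside these boxes, the free weights are i.i.d. exponential. Two paths with different sets of free edges almost surely have different weights, so the breaking of ties does not involve the free weights.

Now condition also on the path $\gamma$ and on all free weights off $\gamma$, and write $\mathbf Q$ for the resulting law. All the $c_I$ are then fixed. Under $\mathbf Q$, the free coordinates $x_k$ have a density $f$ proportional to $e^{-\sum x_k}$ on the polytope
$$\mathcal P=\{x_k\ge0\text{ for all free }k,\ \ \sigma_I\ge0\text{ for all }I\}.$$
This polytope is bounded, since every edge can be avoided, and almost surely it has nonempty interior.

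Each facet of $\mathcal P$ not contained in a coordinate hyperplane lies in $\{\sigma_I=0\}$ for some interval $I$ containing a free index. Fix one such $I$ for each of these facets, and regard $I$ as a function on their union. Parametrize the facet by dropping one free coordinate in $I$, and let $\nu$ be the measure with density $f$ in this parametrization. It does not matter which coordinate is dropped. The flux of a vector field $fV$ through the facet is then $\int V(I)\,d\nu$, where $V(I)$ is the sum of $V_k$ over the free $k\in I$. Write $\bar x(I)$ for the sum of the free coordinates in $I$.

LEMMA 3.1. *We have:*

(a) $\int\bar x(I)\,d\nu\le N$;

(b) $\mathbf Q(x_k\ge\delta,\ g_k<\delta/500)\le1/500$ *for every free $k$.*

PROOF. For (a), apply the divergence theorem to the field $f(x)\,x$. Its divergence is at most $Nf$, and it has no flux through the coordinate hyperplanes.

For (b), fix the other coordinates. Then $x_k$ has a decreasing density on some interval $[0,h]$, and $g_k=h-x_k$. A decreasing probability density is at most $1/\delta$ to the right of $\delta$. □

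Part (a) is a single budget that detours of all lengths must share. The next section exploits this.

**4. The cost of long detours.** Given an integer $L$, call the vertex $v_k$ *protected* if $\sigma_{(a,b]}>A$ whenever $a<k<b$ and $b-a\ge L$.

PROPOSITION 4.1. *For every $A\ge1$, there is an $L$ such that, for all $M\ge L^2$, $\kappa>0$ and $p\le p_0(M)$, the expected number of unprotected vertices of $\gamma$ is at most $\mathbf E[N]/10+O(1)$.*

The proof sorts the segments of $\gamma$ into two kinds. A segment of the first kind can be sped up a great deal at little cost in probability, so it is unlikely to be nearly tied with a detour around it. A segment of the second kind becomes exponentially more likely when it is slowed down. As there are only polynomially many choices of endpoints, it must stop being a geodesic after a logarithmic delay. This uses up part of the budget in Lemma 3.1(a) at the scale of the segment, and the budget does not suffice for all scales.

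*Constants.* Fix a smooth nondecreasing function $\phi$ that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$ and equals $1$ on $[1,\infty]$. Put
$$\alpha=\tfrac12\phi(\delta)\phi(\delta/500),\qquad\rho_n=A(5/\alpha)^n,\qquad\theta=\frac1{2\rho_{1500}} .$$
To a large integer $m$, the *scale*, associate
$$K=\lceil\log^3m\rceil,\quad w=(2K+1)m,\quad R=w^2,\quad r_m=\frac{16d^2\log m}{\alpha\theta},\quad t_m=\frac{2r_m}\alpha .$$
Throughout this section, how large $m$ must be depends only on $A$ and $d$.

*Segments.* A *segment* is a self-avoiding lattice path $\pi$ with $w$ edges. Its *box* is $B(v,R)$, where $v$ is its first vertex. Its edges number $m,2m,\dots,2Km$ are called *selected*. Let $S_1$ consist of the first $K$ selected edges and $S_2$ of the last $K$. Let $\pi^1$ be the subpath formed by the first $Km$ edges and $\pi^2$ the rest of $\pi$, so that $S_i\subset\pi^i$.

Write $x_k$ for the weight of a selected edge $k$. Consider the subpaths $I$ of $\pi$ that contain $k$ and have at most $m$ edges; they contain no other selected edge. Let $T^\circ(I)$ be the least time of a lattice path in the box that joins the endpoints of $I$ and avoids all selected edges. Define
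$$h_k=\min_I\big[T^\circ(I)-\tau(I\setminus\{k\})\big],\qquad u_k(x_k)=\phi(x_k)\,\phi(h_k-x_k).$$
The numbers $h_k$ do not depend on any selected weight. For $i=1,2$, put
$$U_i=\frac1K\sum_{k\in S_i}u_k,\qquad Z_i=\frac1K\sum_{k\in S_i}(u_k'-u_k).$$
The segment is *movable* if $U_1,U_2\ge\alpha$. It is *tilted* if it is movable and $\max\{Z_1,Z_2\}\ge\theta$.

*Flows.* We will move the selected weights along a vector field $V$, keeping all other weights fixed. By Liouville's formula, $e^{-\sum x_k}$ times the Jacobian of the flow grows at the logarithmic rate $\sum_k(\partial_kV_k-V_k)$. We call this the *growth rate* of the flow. Two flows will be used.

- The flow $\Phi^i$ has $V_k=u_k/K$ on $S_i$ and $V_k=0$ elsewhere. It raises the total weight of $S_i$ at speed $U_i$, and its growth rate is $Z_i$.
- The flow $\Psi$ has $V_k=U_2u_k/K$ on $S_1$ and $V_k=-U_1u_k/K$ on $S_2$. It moves weight from $S_2$ to $S_1$ at speed $U_1U_2\le1$ and preserves the total. Its growth rate is $D=U_2Z_1-U_1Z_2$.

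Under both flows, run forward or backward, a coordinate in $(0,h_k)$ stays in this interval and any other coordinate does not move. Each coordinate has speed at most $1/K$, so $U_i$, $Z_i$ and $D$ change at a rate bounded by a constant times $1/K$. Since $t_m^2/K\to0$, we may take $m$ so large that
$$\text{within time }t_m,\ U_i\text{ and }Z_i\text{ change by at most }\alpha\theta/2,\text{ and }D\text{ by at most }1/t_m.\tag{5}$$
Note that $t_m\ge\max\{r_m,\rho_{1500}\}$.

Call a site $v$ *regular* at scale $m$ if the following three conditions hold:

(R1) every self-avoiding path in $B(v,R)$ with $n\ge m$ edges has time at least $c_0n$;

(R2) all weights in $B(v,R)$ are at most $m$;

(R3) there are no segment $\pi$ starting at $v$ and index $i$ such that $Z_i\ge\alpha\theta$ and such that, after $\Phi^i$ is run for time $r_m$, both $\pi^1$ and $\pi^2$ are $B(v,R)$-geodesics.

LEMMA 4.2. *For large $m$, the events "$v$ is not regular" form a sparse family.*

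PROOF. These events are determined by the weights in $B(v,R)$. By (2) and a union bound, (R1) and (R2) fail with probability exponentially small in $m$.

For (R3), fix $\pi$ and $i$. Let $F_\pi$ be the event that $\pi^1$ and $\pi^2$ are $B(v,R)$-geodesics, and let $E_\pi$ be the event that $(\pi,i)$ violates (R3). The time-$r_m$ map of $\Phi^i$ sends $E_\pi$ injectively into $F_\pi$. By (5), the growth rate is at least $\alpha\theta/2$ along the way. Hence
$$\mathbf P(E_\pi)\le e^{-\alpha\theta r_m/2}\,\mathbf P(F_\pi)=m^{-8d^2}\,\mathbf P(F_\pi).$$
Geodesics in a box are almost surely unique, so the events $F_\pi$ with given endpoints of $\pi^1$ and $\pi^2$ are disjoint up to null sets. Thus $\sum_\pi\mathbf P(F_\pi)\le(2w+1)^{2d}$. Altogether, $v$ fails to be regular with probability at most $m^{-4d^2}$ when $m$ is large. As $R\le m^3$, this gives (3). □

We now return to $\gamma$ and assume that $M\ge R$. If $v_l$ is clear, then all edges of $G_p$ that touch $B(v_l,R)$ are free lattice edges. If also $l+w\le N$, the edges of $\gamma$ with indices in $(l,l+w]$ form a segment, denoted by $\pi_l$. For $0\le l\le N-w$, put
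$$\Delta_l=\min\{\sigma_I:I\supset(l,l+w]\}.$$

LEMMA 4.3. *If $m$ is large and $v_l$ is clear, then*
$$\mathbf Q(\pi_l\text{ is movable but not tilted, and }\Delta_l\le A)\le1/500 .$$

PROOF. Call the event $E$, and let $E_n$ be its image when $\Phi^1$ is run backward for time $\rho_n$, where $1\le n\le1500$. This only lowers coordinates, so $E_n\subset\mathcal P$. By (5), we have $\alpha/2\le U_1\le1$ and $Z_1\le2\theta$ along the way.

The bound on $Z_1$ gives $\mathbf Q(E_n)\ge e^{-2\theta\rho_n}\mathbf Q(E)\ge\mathbf Q(E)/e$. Furthermore, $\Delta_l$ increases at speed $U_1$, so that on $E_n$
$$\alpha\rho_n/2\le\Delta_l\le A+\rho_n<\alpha\rho_{n+1}/2 .$$
The sets $E_n$ are therefore disjoint, and $\mathbf Q(E)\le e/1500$. □

LEMMA 4.4. *Let $Y_m$ be the number of $l\le N-w$ such that, at scale $m$, the site $v_l$ is clear and regular and $\pi_l$ is tilted. Write $\ell=\min\{|I|,w\}$. For large $m$,*
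$$\mathbf E_{\mathbf Q}[Y_m]\le24e\,t_m\int\ell\;\mathbb I\{|I|>m,\ \ell\le2\bar x(I)/c_0\}\,d\nu .$$

PROOF. Fix $l$ with $v_l$ clear, and take an interior point of $\mathcal P$ at which $v_l$ is regular and $\pi_l$ is tilted. Suppose first that $Z_1/U_1\ge Z_2/U_2$. Then $D\ge0$. Also $Z_1/U_1\ge\theta$, so $Z_1\ge\alpha\theta$. Run $\Psi$ forward from this point.

We claim that the trajectory leaves $\mathcal P$ by time $t_m$. If it does not, then $\pi_l^1$ is a geodesic in the box at time $t_m$. By then, the weights in $S_2$ have decreased, while those in $S_1$ have followed $\Phi^1$ for a time $\int_0^{t_m}U_2\,dt\ge\alpha t_m/2=r_m$. Compare this with the configuration obtained from the starting point by running $\Phi^1$ for time $r_m$. In the latter, the weights on $\pi_l^1$ are no larger and those off $\pi_l^1$ are no smaller, so $\pi_l^1$ is a geodesic in the box there as well. So is $\pi_l^2$, because it was one at the start and only weights off it have been raised. This contradicts (R3), and the claim follows.

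The trajectory never reaches a coordinate hyperplane. Outside a null set of starting points, it first meets the boundary of $\mathcal P$ in the relative interior of a facet. We show that the interval $I$ of this facet has three properties.

(i) *$I$ contains some, but not all, of the selected edges.* Otherwise $\sigma_I$ would be constant along the flow.

(ii) *$|I|>m$.* Suppose not, and let $k$ be the only selected edge in $I$. Then $I$ is a subpath of $\pi_l$. If the path defining $c_I$ stays in the box, then $c_I\ge T^\circ(I)$, so $\sigma_I\ge h_k-x_k$ at all times. As $x_k$ either stays below $h_k$ or does not move, $\sigma_I$ cannot reach $0$. If that path leaves the box, then (R1) and (R2) give $c_I\ge c_0(R-w)>m^2+t_m\ge x(I)$, with the same conclusion.

(iii) *$\bar x(I)\ge c_0\ell/2$ at the exit point.* By (i), the interval $I$ contains $\ell$ consecutive free edges lying in the box. By (ii) and (R1), their initial weight is at least $c_0\ell$. The flow removes at most $t_m\le c_0m/2$ from it.

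Next, we bound the probability of the starting points by the flux through their exit points. Fix the coordinates that are not selected, and parametrize a starting point by its exit point and its exit time $t\le t_m$. The Jacobian of this parametrization is $|V(I)|$, evaluated at the exit point, divided by the Jacobian of the time-$t$ map of $\Psi$. By (5), we have $D\ge-1/t_m$ along the trajectory, so $f$ times the Jacobian of the flow drops by a factor of at most $e$. Integrating over the remaining coordinates, we see that the starting points have $\mathbf Q$-probability at most
$$e\,t_m\int|V(I)|\;\mathbb I\{\text{(i), (ii) and (iii) hold}\}\,d\nu .$$
When $Z_1/U_1<Z_2/U_2$, we run $\Psi$ backward, exchange the roles of the two halves and obtain the same bound.

An interval with $|I|>m$ contains at most $\min\{2|I|/m,2K\}$ selected edges. Since $|V_k|\le1/K$ and $w\le3Km$, this gives $|V(I)|\le6\ell/w$. Finally, (i) forces an endpoint of $I$ to be an inner vertex of $\pi_l$, which for a given $I$ happens for at most $2w$ values of $l$. Summing over $l$ and over the two directions proves the lemma. □

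PROOF OF PROPOSITION 4.1. Choose $m_1$ so that Lemmas 4.2–4.4 hold for all $m\ge m_1$. Let $w_j$ be the segment length at scale $m_j$, and put $m_{j+1}=w_j$. Then $\log m_{j+1}\le\log m_j+4\log\log m_j$ for large $j$, so $\log m_j=O(j\log j)$. Hence $\sum_j1/t_{m_j}=\infty$. Choose $J$ with
$$\sum_{j\le J}\frac1{t_{m_j}}\ge500\cdot\frac{400}{c_0},$$
and put $L=2w_J$. The assumption $M\ge L^2$ ensures that $M\ge R$ at all these scales.

Fix a boundary point with interval $I$. Among the $j$ with $m_j<|I|$, all but the last have $\min\{|I|,w_j\}=w_j$, and $w_j$ at least doubles at each step. The integrands in Lemma 4.4 therefore sum over $j$ to at most $6\bar x(I)/c_0$. By Lemma 3.1(a),
$$\sum_{j\le J}\frac{\mathbf E[Y_{m_j}]}{t_{m_j}}\le\frac{400}{c_0}\,\mathbf E[N].$$
Consequently, $\mathbf E[Y_{m_j}]\le\mathbf E[N]/500$ for some $j\le J$, which may depend on $p$ and $y$. We work at this scale.

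Call an index $k$ *poor* if $e_k$ is frozen, or $x_k<\delta$, or $g_k<\delta/500$. By Lemmas 2.3 and 3.1(b), the expected number of poor indices is at most $3\mathbf E[N]/500+O(1)$. If $v_l$ is clear, the observation after (4) shows that $h_k-x_k\ge g_k$ for every selected edge $k$ of $\pi_l$. Thus $u_k\ge2\alpha$ unless $k$ is poor. If $\pi_l$ is not movable, it therefore has at least $K/2$ poor selected edges. Each edge is selected in at most $2K$ of the segments, so the number of such $l$ is at most four times the number of poor indices.

If $\Delta_l\le A$, then at least one of the following holds:

- $v_l$ is not clear;
- $v_l$ is not regular;
- $v_l$ is clear and $\pi_l$ is not movable;
- $l$ is counted by $Y_{m_j}$;
- the event of Lemma 4.3 occurs.

The expected number of such $l$ is thus at most $(1+1+12+1+1)\mathbf E[N]/500+O(1)$. If $v_k$ is unprotected, the offending interval contains $(k-w_j,k]$ or $(k,k+w_j]$, so that $\Delta_{k-w_j}\le A$ or $\Delta_k\le A$. Since $32/500<1/10$, the proposition follows. □

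**5. Extinction of the stronger type.** We first show that a seed placed on a protected vertex costs the full toll.

PROOF OF PROPOSITION 2.1. Take $L$ from Proposition 4.1, and consider two conditions on a site $z$:

(F1) every path from $B(z,L)$ to $\partial B(z,M)$ has time exceeding $A$ plus the total weight of the edges in $B(z,L)$;

(F2) of any two distinct self-avoiding paths in $B(z,M)$ with the same endpoints, the slower takes more than $1+\kappa$ times as long as the faster.

By (2), the probability that (F1) fails is exponentially small in $M$. Fix $M\ge L^2$ so that these failures form a sparse family. Then fix $\kappa>0$ so that the failures of (F2) form a sparse family, and let $p_0=p_0(M)$.

Let $q\le p_0$ and consider the geodesic $\gamma$ in $G_q$. Call a vertex $z=v_k$ *pivotal at level $q$* if it is clear and protected, satisfies (F1) and (F2), and $Q=B(z,M)$ contains neither $\mathbf 0$ nor $y$. By Lemma 2.3 and Proposition 4.1,
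$$\sum_z\mathbf P(z\text{ is pivotal at level }q)\ge\mathbf E[N]/2-O(1)\ge|y|/4-O(1).\tag{6}$$

We claim that turning a pivotal vertex $z$ into a center raises $T_q(\mathbf 0,y)$ by at least $A$. Take a path from $\mathbf 0$ to $y$ in the new graph, and replace each new bridge by the corresponding $Q$-geodesic. This gives a walk $\Gamma$ in $G_q$, whose weight is that of the path minus the new tolls paid. If any such toll is paid, we are done.

Otherwise, $\Gamma$ visits $B(z,M-1)$ only along these $Q$-geodesics. They avoid $z$, by (F2) and the definition of a bridge. Hence $\Gamma$ has a piece from $v_a$ to $v_b$ with $a<k<b$. By (4), it suffices to show that this piece has excess at least $A$. If $b-a\ge L$, this holds because $z$ is protected.

If $b-a<L$, then the part of $\gamma$ from $v_a$ to $v_b$ lies in $B(z,L)$, passes through $z$ and is the unique $Q$-geodesic between its endpoints. Our piece avoids $z$, so it is not part of a $Q$-geodesic. It therefore cannot stay in $B(z,M-1)$, and (F1) shows that its excess is at least $A$. The claim follows.

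Now let $q$ increase from $0$ to $p$. Then $T_p(\mathbf 0,y)-T(\mathbf 0,y)$ is at least the sum of the increases caused by the individual centers when they appear. The graph $G_q$ depends only on the marks not exceeding $q$. Hence the event that $z$ is pivotal at level $q$ has the form $\{\omega_z>q\}\cap E_{z,q}$, where $E_{z,q}$ does not depend on $\omega_z$. If $E_{z,q}$ occurs and $\omega_z=q$, then $z$ becomes a center at level $q$, no other center is affected, and the increase is at least $A$. Integrating over $\omega_z$, we get
$$\mathbf E[T_p(\mathbf 0,y)]-\mathbf E[T(\mathbf 0,y)]\ge A\int_0^p\sum_z\mathbf P(E_{z,q})\,dq ,$$
and (6) completes the proof. □

PROOF OF THEOREM 1.2. We may assume that $\varepsilon\le1$. Put $A=12/\varepsilon$, take $M,\kappa,p_0$ from Proposition 2.1 and let $s\le\min\{\kappa,p_0\}$. The event in the theorem decreases with $p$, so we may take $p=\varepsilon s$. Then $Ap/4=3s$.

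Consider a seed-free $s$-geodesic from $u$ to $v$. Each time it passes through $B(z,M-1)$ for a center $z$, it joins two sites of $\partial Q_z$ within $Q_z\setminus\{z\}$. By (1), these two sites are also joined by a bridge, which is at least as fast. Tolls need only be paid in the boxes containing $u$ and $v$. Hence, for a constant $C_1$,
$$T_p(u,v)-T(u,v)\le s\,T(u,v)+C_1.\tag{7}$$

We show that (7) is unlikely for distant points. By a Chernoff bound, the following holds with probability tending to $1$ as $k\to\infty$: any $u,v\in B(\mathbf 0,2k)$ are joined by a lattice path with $|u-v|$ edges and time at most $2|u-v|+\sqrt k$. In that case,
$$T(u,v)\le2|u-v|+\sqrt k,\qquad T_p(u,v)\le(A+2)|u-v|+\sqrt k.\tag{8}$$

Both $T$ and $T_p$ are integrable, satisfy the triangle inequality and are translation-covariant functions of i.i.d. variables. By the subadditive ergodic theorem of Kingman [11], for each $y\in\mathbb Z^d$ the ratios $T(\mathbf 0,ny)/n$ and $T_p(\mathbf 0,ny)/n$ converge in $L_1$ to constants. By Proposition 2.1, the second constant exceeds the first by at least $3s|y|$.

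Fix an integer $b$ and put $n=\lceil k/b\rceil$. Every site of $B(\mathbf 0,2k)$ is within distance $dn$ of a site of this box of the form $ny$, with $y$ in the finite set $B(\mathbf 0,2b)$. Combining the above with (8), we find that, with probability tending to $1$,
$$T_p(u,v)-T(u,v)\ge3s|u-v|-C_2n\qquad\text{for all }u,v\in B(\mathbf 0,2k),\tag{9}$$
where $C_2$ depends only on $A$ and $d$. Choose $b>2C_2/s$. For large $k$, (7), (8) and (9) are then incompatible when $|u-v|\ge k$.

By (2) and (8), there is a $b_0=b_0(d)$ such that, with probability tending to $1$, the passage times $T$ and $T_{B(\mathbf 0,b_0k)}$ agree on $B(\mathbf 0,2k)$. Let $H_k$ be the event that some seed-free self-avoiding path in $B(\mathbf 0,2k)$ joins $B(\mathbf 0,k)$ to $\partial B(\mathbf 0,2k)$, with all its subpaths satisfying (1) for $T_{B(\mathbf 0,b_0k)}$ in place of $T$. This event is determined by the variables in $B(\mathbf 0,b_0k)$, and we have shown that $\mathbf P(H_k)\to0$.

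Tile the lattice by translates of $B(\mathbf 0,k)$, and call a tile bad if the corresponding translate of $H_k$ occurs. A seed-free $s$-geodesic from $\mathbf 0$ with $n'>(4k+1)^d$ edges visits a connected set of at least $n'/(2k+1)^d$ tiles, and all of them are bad. There are at most $C_3^j$ connected sets of $j$ tiles containing the tile of the origin, and each has $j/C_3$ tiles whose states are independent, where $C_3=C_3(d)$. For $k$ large and fixed, the probability that one of these sets consists of bad tiles is thus at most $2^{-j}$. This proves the theorem. □

PROOF OF THEOREM 1.1. Construct the process from the weights $\tau(e)$ as follows. When the first endpoint of $e$ is infected, it reaches the other one after time $\tau(e)$ if it has type 1, and after time $\tau(e)/\lambda$ if it has type 2. Each weight is used at most once, so this gives the right law. The construction makes sense for unbounded $\xi$, since the state of $x$ at time $t$ depends only on the finite set $\{u:T(u,x)\le t\}$.

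Let $t(x)$ be the infection time of $x$. Whatever the types, neighbors $u,v$ joined by $e$ satisfy $t(v)\le t(u)+\tau(e)/\lambda$. Hence $t(v)-t(u)\le T(u,v)/\lambda$ for all $u$ and $v$. Along a type 1 lineage $\Gamma$ from $u$ to $v$, we have $t(v)-t(u)=\tau(\Gamma)$. Every type 1 lineage is therefore an $s$-geodesic with $s=1/\lambda-1$, and it contains no seed outside $\xi$.

For $\lambda\ge1/2$, we have $p\ge\varepsilon s/2$, so Theorem 1.2 applies when $\lambda$ is close to $1$. Almost surely, no site is then the start of an infinite seed-free $s$-geodesic, which gives (a). Following the lineage of a type 1 site $x$ backward produces a seed-free $s$-geodesic from $x$ with at least $\mathrm{dist}(x,\xi)-1$ edges, which gives (b). Finally, when $\xi=\{\mathbf 0\}$, (b) shows that type 1 infects only finitely many sites. Hence $p_c(\lambda)\le\varepsilon(1-\lambda)$ for $\lambda_0<\lambda<1$. □

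**6. Concluding remarks.** Only two features of the competition were used: every infection spreads at rate at least $\lambda$, and a type 1 lineage avoids the seeds. This is why the lack of monotonicity caused no trouble. It also means that the argument covers any finite number of types with intensities in $[\lambda,1]$, where passing through a seed turns type $i$ into type $i+1$ and the last type is absorbing. Under the assumptions of Theorem 1.1, every infinite lineage then ends up with the last type, even when that type is the slowest.

The geometry of $\mathbb Z^d$ is essential. On a regular tree there are no alternative routes, and type 1 survives whenever the sites without seeds percolate, regardless of $\lambda$. In the proof, polynomial volume growth is what makes $t_m$ logarithmic in $m$, and this is just enough for $\sum_j1/t_{m_j}$ to diverge. The divergence is very slow. It therefore seems that a further idea is needed to show that $p_c(\lambda)\le(1-\lambda)^{1+c}$ for some $c>0$.
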